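\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\Z{\mathbb{Z}}
\newcommand\CayS{\mathrm{CayS}}
\DeclareMathOperator{\tr}{tr}

\title{Three involutions and eigenvalues of $(3,6)$-fullerenes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that the spectrum of a $(3,6)$-fullerene is
symmetric about zero apart from the four eigenvalues $3,-1,-1,-1$. This
was conjectured by Fowler and proved by DeVos, Goddyn, Mohar and
\v{S}\'amal, and by John and Sachs. The same proof covers the extension
to graphs with semiedges. An edge-coloring splits the adjacency matrix
into three involutions whose product is again an involution. In a product
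of an odd number of these matrices, the order of the factors does not
affect the trace, and the theorem follows by counting. No covering
spaces, lattices or group characters are needed.
\end{abstract}


\section{Introduction}\label{sec:intro}

A connected plane graph is called a \emph{$(3,6)$-fullerene} if every
vertex has degree $3$ and every face has size $3$ or $6$. The smallest
example is $K_4$, whose \emph{spectrum} (the eigenvalues of the adjacency
matrix, with multiplicities) is $\{3,-1,-1,-1\}$. Fowler conjectured in
1995 that these four eigenvalues occur in every example, and that the
others cancel in pairs (see \cite{FJS}). His conjecture was settled by
DeVos, Goddyn, Mohar and \v{S}\'amal \cite{DGMS} and by John and Sachs
\cite{JS}. The purpose of this note is to give a simpler proof.

\begin{theorem}\label{main}
For every $(3,6)$-fullerene there is a multiset $L$ of nonnegative reals
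such that the spectrum is $\{3,-1,-1,-1\}\cup L\cup -L$, where
$-L=\{-\lambda : \lambda\in L\}$.
\end{theorem}

We also prove the stronger form of this result obtained in \cite{DGMS},
which allows \emph{semiedges}. A semiedge has a single end. It adds one
to the degree of its vertex, to the diagonal entry of the adjacency matrix
at that vertex, and to the size of the face in which it is drawn. A
\emph{$(0,3,6)$-fullerene} is defined like a $(3,6)$-fullerene, but with
semiedges permitted. All our graphs are finite and connected, and may have
parallel edges.

Our plan is the following. A classical edge-coloring of Heawood writes the
adjacency matrix as $A=a+b+c$, with one involution for each color, and the
face sizes force $abc$ to be an involution too. These relations alone give
a formula for $\tr A^k$ when $k$ is odd. For a $(3,6)$-fullerene it reads
\[
  \tr A^k = 3^k+(-1)^k+(-1)^k+(-1)^k ,
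\]
and Theorem~\ref{main} follows by comparing power sums.

The earlier proofs pass through the hexagonal tiling of the plane. In
\cite{DGMS}, the bipartite double cover is made into a flat torus, and its
covering involution is lifted to an isometry of the plane. An analysis of
this isometry shows that the graph is a Cayley sum graph, whose
eigenvalues are then found using characters. A condensed account of that
argument appears in \cite{BH}. John and Sachs \cite{JS} compute the spectra
explicitly by factoring the characteristic polynomials of toroidal
quotients of the tiling. The argument given here takes place in the graph
itself, and needs neither a description of all $(3,6)$-fullerenes nor any
eigenvectors. Its only outside inputs are the Jordan curve theorem,
Euler's formula and the Vandermonde determinant.

We prove the trace formula in Section~\ref{sec:trace} and apply it in
Section~\ref{sec:full}, which completes the proof. In
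Section~\ref{sec:cayley} we show that the Cayley sum graph structure found
in \cite{DGMS} can also be read off from the three involutions.


\section{Sums of three involutions}\label{sec:trace}

Let $a,b,c$ be real square matrices of the same order which satisfy
\begin{equation}\label{rel}
  a^2=b^2=c^2=(abc)^2=I .
\end{equation}
Then
\begin{equation}\label{swap}
  xyz=zyx \qquad\text{for all } x,y,z\in\{a,b,c\}.
\end{equation}
This is clear if two of the three letters are the same. Otherwise $xyz$ is
a cyclic shift, and hence a conjugate, of $abc$ or of $cba=(abc)^{-1}$. So
it equals its own inverse, which is $zyx$.

Both sets of relations are well known. The relations \eqref{rel} present
the plane crystallographic group $p2$ (see \cite{CM}), the type of group
that underlies the geometric proofs. The rule \eqref{swap} is called
\emph{half-commutation} in the theory of quantum groups, where it is
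likewise used to rearrange words (see \cite{BS,BD}). We need no results
from either subject.

\begin{theorem}\label{trace}
Let $a,b,c$ satisfy \eqref{rel}, and let $A=a+b+c$. For every odd
$k\ge 1$,
\[
  \tr A^k \;=\; \tr A+\frac{3^k-3}{4}\,\bigl(\tr A+\tr (abc)\bigr).
\]
\end{theorem}

\begin{proof}
We may assume $k\ge3$. Expand $A^k$ as the sum of all $3^k$ words of
length $k$ in $a,b,c$. We claim that the trace of such a word does not
depend on the order of its letters. The trace is invariant under cyclic
shifts, so by \eqref{swap} we may exchange any two letters whose positions
differ by $2$ modulo $k$. Since $k$ is odd, the list
\[
  1,\,3,\,5,\,\dots,\,k,\,2,\,4,\,\dots,\,k-1
\]
contains every position once, and consecutive entries differ by $2$
modulo $k$. Exchanges of consecutive entries generate all permutations of
a list, so the claim holds.

Now sort each word alphabetically and cancel pairs of equal letters. The
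trace is unchanged, and what remains is one of $a$, $b$, $c$, $abc$. Let
$p$ be the number of words that reduce to $abc$. By symmetry, the same
number $q$ of words reduce to each of $a$, $b$ and $c$. Thus
\[
  \tr A^k = q\tr A+p\tr(abc),
\]
where $p$ and $q$ depend only on $k$. Applying this to the $1\times1$
matrices $(a,b,c)=(1,1,1)$ and $(1,1,-1)$ gives $3^k=3q+p$ and $1=q-p$.
Hence $p=(3^k-3)/4$ and $q=p+1$.
\end{proof}


\section{$\mathbf{(0,3,6)}$-fullerenes as sums of three involutions}
\label{sec:full}

In this section we show that Theorem~\ref{trace} applies to every
$(0,3,6)$-fullerene, and we deduce Fowler's conjecture together with its
extension. Throughout, $G$ is a $(0,3,6)$-fullerene with $n$ vertices,
$s$ semiedges, $f_3$ faces of size $3$ and $f_6$ faces of size $6$. It has
no loops, since a loop would bound a face of size $1$. A \emph{corner} is
the angle between two consecutive edges at a vertex. Every vertex has
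three corners, and the size of a face is the number of corners in it.

For graphs without semiedges the next lemma is due to Heawood
\cite{Heawood}. We include a proof, in which semiedges cause no extra work.

\begin{lemma}\label{color}
The edges of $G$ can be colored with $\Z_3$ so that the colors at every
vertex are $0,1,2$ in clockwise order.
\end{lemma}

\begin{proof}
At each vertex, color the three edge-ends $0,1,2$ in clockwise order. We
are free to choose where to start at each vertex. Working outward from the
root of a spanning tree $T$, make these choices so that the two ends of
every edge of $T$ agree. A semiedge has only one end, so it remains to
consider an ordinary edge $e\notin T$.

Let $C$ be the cycle in $T+e$. The number of corners inside $C$ is a sum
of face sizes, so it is divisible by $3$. Each vertex strictly inside $C$
accounts for three of these corners. Hence the number $t$ of inside corners
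at the vertices of $C$ is also divisible by $3$. Now travel around $C$,
with the inside on the left, from one end of $e$ through $T$ to the other
end of $e$. The color does not change along an edge of $T$, and at each
vertex it increases by the number of inside corners there. So the colors
of the two ends of $e$ differ by $t\equiv0\pmod 3$.
\end{proof}

\begin{theorem}\label{split}
The adjacency matrix of $G$ can be written as $A=a+b+c$, where $a,b,c$ are
permutation matrices satisfying \eqref{rel} and $\tr(abc)=f_3$.
\end{theorem}

\begin{proof}
Color $G$ as in Lemma~\ref{color}, and let $a,b,c$ be the adjacency
matrices of the color classes $0,1,2$. Each vertex meets one edge of each
color, so these are symmetric permutation matrices. Thus $a^2=b^2=c^2=I$
and $A=a+b+c$.

At each vertex, mark the corner between the colors $2$ and $0$. Walk along
the boundary of a face, keeping the face on the left; a semiedge is one
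step, which returns to the same vertex. On arriving at a vertex by color
$i$ we leave by color $i+1$. So every third corner of the face is marked,
and the three steps from one marked corner to the next have colors
$0,1,2$. If we identify each vertex with its marked corner, this says that
$abc$ is the matrix of the permutation taking each marked corner to the
next one in its face. A face of size $3$ has one marked corner, which is
fixed, and a face of size $6$ has two, which are exchanged. Therefore
$(abc)^2=I$ and $\tr(abc)=f_3$.
\end{proof}

One more count is needed. The marked corners show that $n=f_3+2f_6$, and
$G$ has $(3n-s)/2$ ordinary edges. Euler's formula
$n-(3n-s)/2+f_3+f_6=2$ therefore gives the known relation
\begin{equation}\label{euler}
  s+f_3=4 .
\end{equation}

We can now prove \cite[Theorem~3.2]{DGMS}. Its case (a) is
Theorem~\ref{main}.

\begin{theorem}\label{full}
Let $G$ be a $(0,3,6)$-fullerene with $s$ semiedges. Its spectrum is
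$M\cup L\cup -L$, where $L$ is a multiset of nonnegative reals and one of
the following holds:

{\rm (a)} $s=0$ and $M=\{3,-1,-1,-1\}$;

{\rm (b)} $s=2$ and $M=\{3,-1\}$;

{\rm (c)} $s=3$ and $M=\{3\}$;

{\rm (d)} $s=4$ and $M=\{3,1\}$.
\end{theorem}

\begin{proof}
Let $m(\lambda)$ be the multiplicity of $\lambda$ as an eigenvalue of $A$.
Since $\tr A=s$, Theorems~\ref{trace} and~\ref{split} and
equation~\eqref{euler} give
\[
  \sum_{\lambda>0}\bigl(m(\lambda)-m(-\lambda)\bigr)\lambda^k
  \;=\;\tr A^k\;=\;3^k+(s-3)\cdot1^k
  \qquad\text{for every odd } k\ge1 .
\]
The sequences $(\lambda,\lambda^3,\lambda^5,\dots)$ for distinct
$\lambda>0$ are linearly independent, by the Vandermonde determinant.
Hence
\[
  m(3)-m(-3)=1,\qquad m(1)-m(-1)=s-3,
\]
and $m(\lambda)=m(-\lambda)$ for all other $\lambda>0$. Let $M$ consist of
$3$ together with $|s-3|$ copies of the sign of $s-3$. Then $M$ is
contained in the spectrum, and once it is removed the nonzero eigenvalues
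fall into pairs $\{\lambda,-\lambda\}$.

The rest is parity. An involution of $n$ points has a number of fixed
points congruent to $n$ modulo $2$. So $\tr a$, $\tr b$ and $\tr c$ are
nonnegative integers with the parity of $n$, and their sum is $s$. It
follows that $s\ne1$, and since $s\le4$ by \eqref{euler}, we are in one of
the four listed cases. It also follows that $n\equiv s\equiv|M|\pmod 2$.
So $m(0)$ is even, and the zero eigenvalues can be divided equally between
$L$ and $-L$.
\end{proof}

We note that the exclusion of $s=1$ is just the usual parity lemma for
$3$-edge-colorings. It uses only Lemma~\ref{color}, and no eigenvalues.


\section{Recovering the Cayley sum graph}\label{sec:cayley}

The proof above finds the unpaired eigenvalues without computing $L$. In
\cite{DGMS}, explicit eigenvalues come from a structure theorem. Although
we have not needed that theorem, it follows quickly from
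Theorem~\ref{split}.

Let $\Gamma$ be a finite abelian group, written multiplicatively, and let
$S$ be a multiset of its elements. The \emph{Cayley sum graph}
$\CayS(\Gamma,S)$ has vertex set $\Gamma$, with one edge between $g$ and
$h$ for each occurrence of $gh$ in $S$. When $g=h$ these edges are
semiedges.

\begin{theorem}[{\cite[Theorem~3.1]{DGMS}}]\label{cayley}
For every $(0,3,6)$-fullerene $G$ there are an abelian group $\Gamma$ with
at most two generators and a multiset $S$ such that
$G\cong\CayS(\Gamma,S)$.
\end{theorem}

\begin{proof}
Regard $a,b,c$ as permutations of the vertices, and let $\Gamma$ be the
group of all products of an even number of them. It is generated by $ab$
and $bc$. By \eqref{swap} we have $(bc)(ab)=(acb)b=ac=(ab)(bc)$, so
$\Gamma$ is abelian. Also $z(xy)z=(yxz)z=(xy)^{-1}$ for all
$x,y,z\in\{a,b,c\}$, so $zg=g^{-1}z$ for every $g\in\Gamma$.

By \eqref{euler}, $G$ has a semiedge or a face of size $3$, and hence a
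closed walk of odd length. As $G$ is connected, any two vertices are joined
by a walk of even length. Thus $\Gamma$ is transitive, and a transitive
abelian permutation group is regular. So we may fix a vertex $v$ and
identify each $g\in\Gamma$ with the vertex $g(v)$. For $z\in\{a,b,c\}$, let
$t_z\in\Gamma$ satisfy $t_z(v)=z(v)$. Then
\[
  zg(v)=g^{-1}z(v)=g^{-1}t_z(v),
\]
so the color class of $z$ joins $g$ to $h$ exactly when $gh=t_z$. Hence
$G\cong\CayS(\Gamma,\{t_a,t_b,t_c\})$.
\end{proof}


\end{document}
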